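# The complete complex-temperature phase diagram of the Curie–Weiss model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the Curie–Weiss partition function at every complex inverse temperature β ≠ 1, and the global limiting distribution of its Fisher zeros. The zeros accumulate on infinitely many disjoint curves. The first curve and its conjugate bound the region where the free energy vanishes, which proves a conjecture of Shamis and Zeitouni. The other curves are slits in the low-temperature phase, ending at Airy points given by the roots of sinh 2u = 2u.

## 1. Introduction

For $\beta=\alpha+iR\in\mathbb C$ let
$$Z_N(\beta)=2^{-N}\sum_{\sigma\in\{\pm1\}^N}\exp\Big(\frac{\beta}{2N}\Big(\sum_i\sigma_i\Big)^2\Big).$$

### Previous results

The real case is classical [EN]. The zeros near $\beta=1$ were studied in the physics literature [GPS, KBHK]. To my knowledge, the best rigorous results for complex $\beta$ are those of Shamis and Zeitouni [SZ]:

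* $Z_N\to(1-\beta)^{-1/2}$ if $\alpha<1$, or if $\alpha=1+\epsilon$ with $\epsilon>0$ small and $c\sqrt\epsilon\le |R|\le c'/\sqrt\epsilon$.
* $|Z_N|$ grows exponentially on one explicit curve, which is $R\mu=\pi$ in the notation below.
* In a small disc around $\beta=1$, they obtain two-term asymptotics and the limiting distribution of zeros.

Their Conjecture 6.1 predicts a curve $\alpha=1+\epsilon_0(R)$ with the following properties. It is given by the saddle point born at $\beta=1$, and $R^2\epsilon_0(R)$ has a limit in $(0,\infty)$. The limit of $N^{-1}\log|Z_N|$ vanishes up to and on the curve, and is positive just beyond it.

Later work of Kabluchko [K] and of Li, Hu and Wang [LHW] treats real temperature and complex magnetic field. Kabluchko notes that the behaviour at complex $\beta$ away from $1$ "remains largely unknown".

### New results

For $\operatorname{Re}u>0$ put
$$\Phi_\beta(u)=\log\cosh u-\frac{u^2}{2\beta},$$
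with the logarithm real on the positive axis. For $\alpha>1$ define $0<\mu<1<\nu$ by
$$\mu=\tanh\alpha\mu,\qquad \nu=\coth\alpha\nu,$$
and set
$$f_+(\alpha)=\max_{x>0}\Big(\log\cosh x-\frac{x^2}{2\alpha}\Big),\qquad f_-(\alpha)=\max_{x>0}\Big(\log\sinh x-\frac{x^2}{2\alpha}\Big).$$
These maxima are attained only at $\alpha\mu$ and $\alpha\nu$ respectively, and $f_+>0$. The function $f_-$ increases strictly from a negative value to $\infty$. Call its zero $\alpha_c\approx1.479$. For $k\ge0$ let
$$T_k=\{\beta:\ \alpha>1,\ \pi k<R\mu<\pi(k+1)\}.$$

For $k\ge1$ let $\xi_k$ be the unique root of $\sinh2u=2u$ with $\operatorname{Re}u>0$ and $\pi k<\operatorname{Im}u<\pi k+\pi/2$ (see §2). Put $\beta_k=\cosh^2\xi_k$ and $\beta_0=1$. For example, $\beta_1\approx1.895+3.719i$. These decimal values are not used in the proofs.

**Theorem 1.** There are disjoint simple curves $\Gamma_0,\Gamma_1,\dots$ such that $\Gamma_k$ runs from $\beta_k$ to infinity, and $\Gamma_k\setminus\{\beta_k\}$ is real-analytic and lies in $T_k$. Along $\Gamma_k$,
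$$\alpha=1+\frac{\pi^2\big(k^2+(k+1)^2\big)}{6R^2}+O_k(R^{-4}),\qquad R\to\infty. \tag{1.1}$$
Let $\Gamma$ be the union of these curves and their conjugates. Then $\mathbb C\setminus\Gamma$ has exactly two components, $\Omega_0\ni0$ and $\Omega_+\supset(1,\infty)$. The following asymptotics hold locally uniformly.

(a) On $\Omega_0$, $\ Z_N=(1-\beta)^{-1/2}(1+O(1/N))$.

(b) The function $\beta\mu(\beta)$ on $(1,\infty)$ extends to a holomorphic function $u(\beta)$ on $\Omega_+$, with $\operatorname{Re}u>0$. With $m=\tanh u$ and $S=\Phi_\beta(u)$, we have $\operatorname{Re}S>0$ and
$$Z_N=\frac{2e^{NS}}{\sqrt{1-\beta(1-m^2)}}\,(1+O(1/N)).$$

(c) Near any point of $\Gamma_k\setminus\{\beta_k\}$, the main terms from the two sides continue analytically. There $Z_N$ is their sum, each with its own factor $1+O(1/N)$.

(d) For $k\ge1$ there are constants $c_k,C_k\ne0$ such that, if $1/\beta=1/\beta_k+\zeta/(c_kN^{2/3})$ with $\zeta$ bounded, then
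$$Z_N=C_kN^{1/6}e^{N\Phi_\beta(\xi_k)}\big(\operatorname{Ai}(\zeta)+o(1)\big).$$

**Theorem 2 (the Shamis–Zeitouni conjecture).** The curve $\Gamma_0$ and its conjugate form the graph $\alpha=1+\epsilon_0(R)$ of a continuous even function. This function is positive and real-analytic for $R\neq0$, and
$$\epsilon_0(0)=0,\qquad \max\epsilon_0=\alpha_c-1,\qquad \lim_{R\to\infty}R^2\epsilon_0(R)=\pi^2/6 .$$
The limit of $N^{-1}\log|Z_N|$ exists and is zero for all $\alpha\le1+\epsilon_0(R)$. It exists and is positive on $\Omega_+$, in particular just to the right of the graph.

Moreover $\Gamma_0\setminus\{1\}$ is the set $\operatorname{Re}\Phi_\beta(g(\beta))=0$ in $T_0$. Here $g$ is the analytic continuation to $T_0$ of the saddle point $g\sim\sqrt{3(\beta-1)}$ born at $\beta=1$.

The branch $u^*$ of [SZ] is $g/\beta$. It was defined there only for $\alpha$ up to about $1.3$. Since $\alpha_c>1.3$, it must be continued further to describe the whole curve.

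**Corollary 3 (Fisher zeros).** The function $F$ equal to $0$ on $\Omega_0$ and to $\operatorname{Re}S$ on $\Omega_+$ extends continuously to $\mathbb C$, and $N^{-1}\log|Z_N|\to F$ in $L^1_{\rm loc}$. Counting multiplicities, we have the vague convergence
$$\frac1N\sum_{Z_N(\beta)=0}\delta_\beta\ \longrightarrow\ \frac{|m_1^2-m_2^2|}{4\pi}\,|d\beta|\ \text{ on }\Gamma .$$
Here $m_1,m_2$ are the boundary values of $m$ from the two sides, with $m=0$ on $\Omega_0$. Every $\Gamma_k$ has mass exactly $1/2$. In a compact set containing no endpoint of $\Gamma$, all zeros lie within $O(1/N)$ of $\Gamma$.

### Method

As in [SZ], we start from the Hubbard–Stratonovich integral. It has infinitely many saddle points, and the difficulty is to decide which ones dominate. We use the classical minimax description of the best contour [dB, Ch. 5]. We then locate the minimax saddles by projecting contours and by a monotonicity argument in $R$.

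## 2. Preliminaries

Gaussian integration gives, for $\alpha>0$,
$$Z_N=\sqrt{\frac N{2\pi\beta}}\int_{\mathbb R}e^{-Nu^2/2\beta}\cosh^Nu\,du. \tag{2.1}$$
For any $\beta\ne0$, the same formula holds on any line $c\mathbb R$ with $\operatorname{Re}(c^2/\beta)>0$, up to a sign independent of $N$.

Write $u=x+iy$ and $1/\beta=a-ib$. The integrand is entire and has modulus $e^{N\varphi}$, where
$$\varphi(u)=\tfrac12\log(\sinh^2x+\cos^2y)-\tfrac a2(x^2-y^2)-bxy. \tag{2.2}$$
The function $\varphi$ is subharmonic, and harmonic off the zeros of $\cosh$. Its critical points, the *saddles*, are the solutions of $u=\beta\tanh u$.

At a saddle we write $m=\tanh u=u/\beta$. Then $-\beta\Phi_\beta''=1-\beta(1-m^2)$, and the saddle is *simple* if this is nonzero.

A non-simple saddle satisfies $\beta=\cosh^2u$ and $\sinh2u=2u$. For $2u=X+iY$ with $X,Y>0$, the last equation says that for some integer $k\ge0$,
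$$Y=2\pi k+\vartheta,\qquad \vartheta=\arccos(X/\sinh X),\qquad \cosh X\sin\vartheta-\vartheta=2\pi k .$$
The left side of the third equation has derivative $\sinh X\sin\vartheta+(X\coth X-1)\vartheta'>0$, and it increases from $0$ to $\infty$. So the roots in the open first quadrant are exactly the $\xi_k$, $k\ge1$.

**Lemma 2.1.** The formula of Theorem 1(a) holds uniformly near every $\beta\ne1$ with $\alpha\le1$.

*Proof.* For $\beta\neq0$ we find an admissible $c$ and $\delta>0$ with $\varphi(ct)\le-\delta t^2$ for real $t$.

If $\alpha<1$, the quadratic form $\operatorname{Re}(u^2/\beta)-x^2$ has determinant $(\alpha-1)/|\beta|^2<0$. Take $c$ at which it is positive, and use $|\cosh u|\le e^{x^2/2}$. If $\alpha=1$ and $R\ne0$, take $c=\beta$, for which
$$\varphi(\beta t)=-t^2/2+\tfrac12\log(\cosh^2t-\sin^2Rt).$$

With $c$ fixed, the bound persists for nearby $\beta$. Laplace's method then gives the formula up to a locally constant sign. The maximum principle on $|\beta|\le1/2$ covers $\beta=0$, and $Z_N(0)=1$ fixes the sign. ∎

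Near a real $\beta>1$, Laplace's method at the continuations of the two maxima $\pm\beta\mu$ gives the formula of Theorem 1(b). By conjugation symmetry, we assume in §§3–7 that
$$\alpha>1,\qquad R>0.$$
Then $0<a<1$ and $b>0$. Completing the square in (2.2) gives
$$\varphi=-\frac{x^2}{2\alpha}+\frac a2\Big(y-\frac{Rx}\alpha\Big)^2+\frac12\log(\sinh^2x+\cos^2y). \tag{2.3}$$
Since $\beta$ is not real, the only saddle on the coordinate axes is $0$. For $n\ge0$ put
$$Y_n=\pi(n+\tfrac12),\qquad p_n=iY_n,$$
so that $\varphi(p_n)=-\infty$.

## 3. Counting and comparing saddles

The point $u=v+i\pi n$ is a saddle exactly when $\kappa=\pi n$ satisfies
$$E(v):=\beta\tanh v-v=i\kappa. \tag{3.1}$$
We let $\kappa$ vary continuously.

**Lemma 3.1.** Consider the roots of (3.1) with $\operatorname{Re}v>0$ and $|\operatorname{Im}v|\le\pi/2$, counted with multiplicity. In (a)–(d) let $\kappa>0$.

(a) The only roots with $\tanh v$ real are $v=\alpha\mu$, when $\kappa=R\mu$, and $v=\alpha\nu\pm i\pi/2$, when $\kappa=R\nu\mp\pi/2$. They are simple.

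(b) There are two roots with $|\operatorname{Im}v|<\pi/2$ if $|\kappa-R\nu|<\pi/2$, and one otherwise.

(c) There is one root with $-\pi/2\le\operatorname{Im}v\le0$ if $R\mu\le\kappa\le R\nu+\pi/2$, and none otherwise.

(d) If $\kappa>R\mu$, all roots are simple.

(e) For $\kappa=0$, there is one root with $0<\operatorname{Im}v<\pi/2$ if $R\nu<\pi/2$, and none otherwise.

*Proof.* We have
$$E(x)=\alpha\tanh x-x+iR\tanh x,\qquad E(x\pm i\tfrac\pi2)=\alpha\coth x-x+i(R\coth x\mp\tfrac\pi2).$$
This gives (a), because $E'=\beta(1-\tanh^2v)-1$ is not real at these roots.

Let $n_\pm$ be the number of roots in $H^\pm=\{\operatorname{Re}v>0,\ 0<\pm\operatorname{Im}v<\pi/2\}$. Suppose first that $\kappa\notin\{R\mu,R\nu\pm\pi/2\}$. We apply the argument principle, counting signed crossings of the ray $i(\kappa,\infty)$ by the image of the boundary.

The horizontal sides are covered by the formulas above. Far to the right, $\operatorname{Re}E<0$. On the imaginary axis $\operatorname{Re}E(iy)=-R\tan y$ and $E(0)=0$, so there is no crossing.

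Near the poles, $E\sim\beta/(v\mp i\pi/2)$. Put $\theta=\arg\beta\in(0,\pi/2)$. On a small indentation at $i\pi/2$, the argument of $E$ runs from about $\theta$ to about $\theta+\pi/2$, giving one positive crossing. At $-i\pi/2$ it runs from about $\theta-\pi/2$ to about $\theta$, giving none. Hence
$$n_+=1+\mathbf 1_{\kappa<R\mu}-\mathbf 1_{\kappa<R\nu-\pi/2},\qquad n_-=\mathbf 1_{\kappa<R\nu+\pi/2}-\mathbf 1_{\kappa<R\mu}.$$

This proves (b)–(d) for such $\kappa$. The exceptional values follow from continuity of roots. Indeed, interior roots persist under perturbation. When a single simple root lies on the boundary and the count jumps by one, the interior count is therefore the smaller one-sided value.

For (e), let $R\nu\ne\pi/2$. At $\kappa=0$ the only root on $\partial H^+$ is the simple root $0$. For small $\kappa>0$ it moves to $i\kappa/(\beta-1)+O(\kappa^3)\in H^+$. Subtracting it from $n_+$ gives (e). If $R\nu=\pi/2$, an interior root would persist for slightly larger $R$, which is impossible. ∎

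For $n\ge1$ we can now name two simple saddles with $x>0$:

* $u_n$ is the unique saddle with $Y_{n-1}<y<Y_n$. It is defined when $Y_n\le R\nu$.
* $w_n$ is the unique saddle with $Y_{n-1}\le y\le\pi n$. It exists exactly when $R\mu\le\pi n\le R\nu+\pi/2$.

For $x>0$ we have $\operatorname{Re}m>0$, and $\operatorname{Im}m$ has the sign of $\sin2y$. So the $w_n$ are precisely the saddles in the open first quadrant with $\operatorname{Im}m\le0$.

The *height* of a root of (3.1) is
$$h=\operatorname{Re}\big[\log\cosh v-(v+i\kappa)^2/2\beta\big].$$
For $\kappa=\pi n$ this is $\varphi(u)$. The bracket is stationary in $v$, so along simple roots, with $m=\tanh v$,
$$\partial_\kappa h=\operatorname{Im}m,\qquad \partial_Rh=-\operatorname{Re}m\operatorname{Im}m,\qquad \frac{d}{d\beta}\Phi_\beta(u(\beta))=\frac{m^2}2. \tag{3.2}$$

**Lemma 3.2.** Fix $\alpha$.

(a) For fixed $R$, the saddles $w_n$ have distinct heights.

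(b) If $\pi k\le R\mu$ and $Y_k\le R\nu$, then $0<\varphi(u_1)<\dots<\varphi(u_k)$.

(c) Let $k\ge2$, $\pi k\le R\mu$ and $R<R':=Y_k/\nu$. Then the height of $u_{k-1}$ at $R$ is less than the height of $u_k$ at $R'$.

*Proof.* By (3.2), the height of the root in Lemma 3.1(c) strictly decreases in $\kappa$. This gives (a).

For $0<\kappa\le R\nu-\pi/2$, let $h(R,\kappa)$ be the height of the unique root in Lemma 3.1(b). This root and its height tend to $0$ as $\kappa\downarrow0$. For $\kappa<R\mu$ it has $\operatorname{Im}m>0$, by Lemma 3.1(c). So $h$ increases in $\kappa$ there, which gives (b).

For (c), put $c=Y_{k-1}/R<\mu$. Move along $\beta=\alpha+ir$, $\kappa=cr-\pi/2$, for $R\le r\le R'$. On this path $0<\kappa<\min(r\mu,r\nu-\pi/2)$, so $\operatorname{Im}m>0$. The imaginary part of (3.1) gives
$$r\operatorname{Re}m+\alpha\operatorname{Im}m=\kappa+\operatorname{Im}v<cr.$$
Thus $dh/dr=(c-\operatorname{Re}m)\operatorname{Im}m>0$. Since $cR'<Y_k$,
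$$h(R,\pi(k-1))<h(R',cR'-\pi/2)<h(R',\pi k).\qquad∎$$

## 4. Routes and gates

An *$n$-route* is a path that starts at $p_n$ and eventually runs to the right along a horizontal ray. Its *height* is the maximum of $\varphi$ on it. Let $L_n=L_n(\beta)$ be the infimum of these heights. Every route crosses $x=\alpha\nu$, so (2.3) gives
$$L_n\ge f_-(\alpha). \tag{4.1}$$

For $x>0$ let $\psi_j(x)=\varphi(x+iY_j)$, and put $x_j=\alpha Y_j/R$. By (2.2), $\psi_j$ is strictly concave and tends to $-\infty$ at $0$ and at $\infty$. By (2.3),
$$\psi_j(x_j)=\min_y\varphi(x_j+iy),\qquad \operatorname{sign}\psi_j'(x_j)=\operatorname{sign}(R\nu-Y_j). \tag{4.2}$$
The second identity follows from $\psi_j'(x_j)=\coth x_j-x_j/\alpha$.

**Lemma 4.1.** The map $(x,y)\mapsto(|x|,|y|)$ does not increase the height of a route. For routes in the closed first quadrant, neither does

* $y\mapsto\max(y,Y_j)$, if $Y_j\le R\nu$;
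* $y\mapsto\min(y,Y_j)$, if $Y_j\ge R\nu$.

*Proof.* The first claim follows from (2.2), since $b>0$.

Every route crosses $x=x_j$, so its height is at least $\psi_j(x_j)$. Let $Y_j\le R\nu$ and $y<Y_j$. If $x\ge x_j$, then $\psi_j(x)\le\varphi(x+iy)$ by (2.3). If $x\le x_j$, then $\psi_j(x)\le\psi_j(x_j)$ by (4.2) and concavity. For $Y_j\ge R\nu$ and $y>Y_j$, exchange the two ranges of $x$. ∎

In computing $L_n$, we may therefore keep routes in a rectangle $[0,X]\times[0,Y_j]$ until they reach its right side, and then continue horizontally. Here $j$ and $X$ are large and can be chosen locally uniformly in $\beta$. It follows that **$L_n$ is continuous in $\beta$**.

Near a point where $\varphi=t$, there is a conformal coordinate $\zeta$ with $\varphi-t=\operatorname{Re}\zeta^d$, $d\ge1$. The $d$ sectors where $\varphi<t$ are called *valleys*, and those where $\varphi>t$ are called *hills*. In particular, $\{\varphi\le t\}$ is locally path connected.

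For $t>L_n$, take the component of $p_n$ in the intersection of $\{\varphi\le t\}$ with the rectangle. These components are nested continua meeting the right side, so their intersection is also such a continuum. Hence **the infimum $L_n$ is attained**.

Call a piecewise smooth route of height $t$ *tight* if it reaches level $t$ only finitely many times, at distinct saddles, and passes at each of them from one valley to a different one.

**Lemma 4.2.**

(a) Tight $n$-routes exist. They all have height $L_n$ and reach it on the same finite nonempty set $G_n$, whose points we call *gates*. Every $n$-route of height $L_n$ contains $G_n$.

(b) $G_n$ lies in the open first quadrant.

(c) Suppose all points of $G_n(\beta_*)$ are simple, and let $g_1(\beta),\dots,g_r(\beta)$ be their analytic continuations. For $\beta$ near $\beta_*$ we have $L_n=\max_j\varphi(g_j)$, and $G_n$ consists of the $g_j$ attaining this maximum. If $n=0$, then uniformly near $\beta_*$,
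$$Z_N=\frac{1+O(1/N)}{\sqrt{1-\beta}}+\sum_{j=1}^r\frac{2e^{N\Phi_\beta(g_j)}}{\sqrt{1-\beta(1-m_j^2)}}\,(1+O(1/N)). \tag{4.3}$$
Here $m_j=\tanh g_j$. The first square root is principal, and the other branches do not depend on $N$.

*Proof.* (a) Fix $t$ and form a bipartite graph. Its vertices are the components of $\{\varphi<t\}$ and the saddles at level $t$. Each valley of a saddle is an edge joining that saddle to the component containing the valley.

This graph has no cycles or double edges. Otherwise some Jordan curve in $\{\varphi\le t\}$ would pass through a saddle by two different valleys. It would then enclose points of a hill, contradicting the maximum principle.

All horizontal rays to the right end in the same component of $\{\varphi<t\}$. By the local normal form, a route of height at most $t$ induces a walk from the component of $p_n$ to this component. The walk uses only saddles on the route.

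If such walks exist, they all contain the unique simple path between these two vertices. That path contains a saddle exactly when no route has height below $t$, that is, when $t=L_n$. In that case it can be realized by a tight route. Conversely, a tight route induces a walk with no repeated edge, which must be the simple path. This proves (a).

(b) By (a) and Lemma 4.1, $G_n$ lies in the closed quadrant. It remains to exclude $0$. Since $a<1$, we have $\varphi>0$ at small real $u\ne0$. So the two valleys at $0$ lie on opposite sides of the real axis. A route of height $0$ in the quadrant can therefore be diverted around $0$ within the closure of the upper valley.

(c) The Morse lemma with parameters gives a short steepest-descent arc through each $g_j(\beta)$, depending analytically on $\beta$. At $\beta_*$ take a tight route containing these arcs. On the rest of it, $\varphi\le L_n(\beta_*)-\delta$ for some $\delta>0$.

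For nearby $\beta$, join the displaced arcs to this fixed remainder by short segments. The resulting route is tight, so (a) gives the first assertion.

For (4.3), use Cauchy's theorem and evenness to write the integral in (2.1) as
$$\int_{-p_0}^{p_0}+\,2\int_{p_0}^\infty .$$
On the first segment, $\varphi(iy)\le-(1-a)y^2/2$. Laplace's method gives it the main term $i\beta^{-1/2}(1-1/\beta)^{-1/2}=(1-\beta)^{-1/2}$. Laplace's method on the tight route gives the remaining terms. ∎

## 5. Locating the gates

**Lemma 5.1.**

(a) Let $j\le n$. If $Y_n\le R\nu$, then $G_n\subset\{y\ge Y_n\}$ and $L_j\ge L_n$. If $Y_n\ge R\nu$, then $G_j\subset\{y\le Y_n\}$.

(b) Every $g\in G_0$ with $\operatorname{Im}g>Y_n$ belongs to $G_n$.

(c) If $R\nu=Y_n$, then $G_n=\{\beta\nu\}$ and $L_n=f_-$. If $R\mu=\pi k$ and $n<k$, then $G_n=\{\beta\mu\}$ and $L_n=f_+$.

(d) If $n\ge1$ and $Y_n\le R\nu$, then $L_{n-1}\ge\varphi(u_n)$.

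*Proof.* (a) Apply Lemma 4.1 to an optimal route and use Lemma 4.2(a).

(b) Follow an optimal $0$-route in the quadrant until it first meets $y=Y_n$. By concavity of $\psi_n$, we can continue along this line to $p_n$ or to $\infty$ without increasing $\varphi$. The second option would give an optimal route avoiding $g$.

So $p_0$ is joined to $p_n$ within $\{\varphi\le L_0\}\setminus\{g\}$, and $L_n\le L_0$. Append a tight $n$-route to this path. The result has height $L_0$, so the tight route contains $g$. Since $\varphi(g)=L_0\ge L_n$, we get $g\in G_n$.

(c) If $R\nu=Y_n$, the horizontal route from $p_n$ has height $f_-$, attained only at $\beta\nu$. Now use (4.1).

If $R\mu=\pi k$, go horizontally from $p_n$ to the line $\beta\mathbb R$. Follow this line up to some ordinate $Y_j>R\nu$, and then continue horizontally. By (4.2), on each horizontal piece $\varphi$ is largest at the junction with the line.

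On the line, $\varphi\le\log\cosh x-x^2/2\alpha\le f_+$. The value $f_+$ is attained only at the simple saddle $\beta\mu$, where the maximum is nondegenerate. So the route is tight. For $k=1$, this use of the line is the argument of [SZ, Theorem 1.2].

(d) By continuity we may assume $Y_n<R\nu$. Let $\Sigma=\{x\ge0,\ Y_{n-1}\le y\le Y_n\}$ and $t=\varphi(u_n)$.

The two hills at $u_n$ lie in different components of $\Sigma\cap\{\varphi>t\}$. Otherwise a Jordan curve in $\Sigma\cap\{\varphi\ge t\}$ would enclose points of a valley, contradicting the minimum principle inside $\Sigma$.

Both components are bounded. Each therefore contains a local maximum of $\varphi|_\Sigma$, which must lie on $\partial\Sigma$. On each of the three sides of $\Sigma$, the function $\varphi$ is strictly concave; on the left side this uses $a<1$. So each side contains at most one local maximum.

The top side contains none. Indeed, by (4.2) the maximizer of $\psi_n$ has $x>x_n$, and there $\partial_y\varphi=a(Y_n-Rx/\alpha)<0$.

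Thus a path in $\Sigma\cap\{\varphi\ge t\}$ joins the left side to the bottom side. It meets every $(n-1)$-route in $\{x\ge0,\ y\ge Y_{n-1}\}$. By Lemma 4.1, such routes suffice to compute $L_{n-1}$. ∎

The next lemma is the main step.

**Lemma 5.2.** If $Y_n\le R\nu$ and $R\mu\le\pi(n+1)$, then $G_n=\{w_{n+1}\}$.

*Proof.* Fix $\alpha$ and let $R$ vary over $[R_1,R_2]=[Y_n/\nu,\ \pi(n+1)/\mu]$. At the endpoints the claim is Lemma 5.1(c). In between, gates have $y\ge Y_n$, so they are simple by Lemma 3.1(d). Hence Lemma 4.2(c) applies throughout.

Suppose that at some $R_0\in(R_1,R_2)$ a gate has $\operatorname{Im}m>0$. By (3.2) and (4.1), for $R$ slightly below $R_0$,
$$L_n(R)>L_n(R_0)\ge f_-=L_n(R_1).$$
So the maximum of $L_n$ on $[R_1,R_0]$ exceeds $f_-$ and is attained at an interior point $R_*$.

The height of the continuation of any gate at $R_*$ is at most $L_n$ nearby. It therefore has a local maximum at $R_*$, and (3.2) shows that this gate has real $m$. By Lemma 3.1(a), it is $\beta\nu$ or $\beta\mu$.

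The first is impossible, since its height is $f_-$. The second requires $R_*\mu\in\pi\mathbb Z$ and $R_*\mu\ge Y_n$, which contradicts $R_*<R_2$.

Thus every gate has $\operatorname{Im}m\le0$ and is some $w_j$. By Lemma 3.2(a) there is only one gate, and by Lemma 4.2(c) it depends continuously on $R$. The strips $Y_{j-1}\le y\le\pi j$ are closed and disjoint, so $j=n+1$ throughout. ∎

**Proposition 5.3.** Let $\beta\in T_k$.

(i) If $R\nu\ge Y_k$, then $G_0\subset\{u_k,w_{k+1}\}$, where $u_k$ is omitted if $k=0$.

(ii) If $R\nu<Y_k$, then $G_0\subset\{\pi k<y<Y_k\}$.

If $k\ge1$, then also $L_0>0$.

*Proof.* (i) A gate above $y=Y_k$ equals $w_{k+1}$, by Lemmas 5.1(b) and 5.2. A gate on that line is $w_{k+1}$ by definition.

By Lemma 3.1, the only saddles of the open quadrant below the line are $u_1,\dots,u_k$. For $k\ge1$, Lemma 5.1(a),(d) gives
$$L_0\ge L_{k-1}\ge\varphi(u_k).$$
Lemma 3.2(b) now excludes $u_1,\dots,u_{k-1}$ and shows that $L_0>0$.

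(ii) By Lemmas 5.1(a) and 3.1(a), all gates have $y<Y_k$. This settles $k=0$.

Let $k\ge1$ and $R'=Y_k/\nu$. Consider $\alpha+ir$ with $R\le r<R'$. By Lemma 5.1(a), $G_{k-1}\subset\{Y_{k-1}\le y\le Y_k\}$. By Lemma 3.1(a),(c), all saddles of this half-strip have $\pi k<y<Y_k$, and hence $\operatorname{Im}m>0$. They are simple unless $\alpha+ir=\beta_k$.

Lemma 4.2(c), (3.2) and continuity now show that $L_{k-1}$ decreases on $[R,R']$. Therefore
$$L_0(R)\ge L_{k-1}(R)\ge L_{k-1}(R')\ge\varphi(u_k)\big|_{R'}.$$
By Lemma 3.2(b),(c), the right side is positive and exceeds the heights of $u_1,\dots,u_{k-1}$ at $R$. These are the only saddles of the open quadrant with $y\le\pi k$. ∎

## 6. The curves $\Gamma_k$ for $k\ge1$

From now on, a gate means a point of $G_0$. For $k\ge1$ define
$$\Gamma_k=\{\beta\in T_k:\ G_0\text{ is not a single simple saddle}\}.$$

**Proposition 6.1.** $\Gamma_k$ is a simple curve starting at $\beta_k$, real-analytic away from $\beta_k$. At its other end, $\alpha\to1$ and $R\to\infty$.

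*Proof.* **Local structure.** Having a single simple gate is an open condition, by Lemma 4.2(c). It holds on the curves $R\mu=\pi j$, $j\ge1$, by Lemma 5.1(c). So $\Gamma_k$ is closed in $\{\alpha>1\}$.

By Proposition 5.3 and Lemma 3.1(b), there are at most two gates. A non-simple gate can only be $\xi_k$, at $\beta=\beta_k$, and it is then the only gate.

Let $\Gamma_k^\circ$ be the part of $\Gamma_k$ with two gates. Label them $g_1,g_2$ in the order in which tight routes visit them, and put
$$D=\Phi_\beta(g_2)-\Phi_\beta(g_1).$$
The construction in Lemma 4.2(c) shows that this labelling is locally consistent, and that locally $\Gamma_k=\{\operatorname{Re}D=0\}$. Also $D'=(g_2^2-g_1^2)/2\beta^2\neq0$.

Hence $\Gamma_k^\circ$ is a real-analytic one-dimensional manifold, and $\operatorname{Im}D$ is strictly monotone on each component. In particular, no component is a closed loop.

If an end of a component tends to $\beta_k$, then $\beta_k\in T_k$. Since $\xi_k$ is a double root, Lemma 3.1(b) places a neighbourhood of $\beta_k$ in case (ii) of Proposition 5.3. Both gates then tend to $\xi_k$, and $D\to0$. By monotonicity of $\operatorname{Im}D$, the two ends of a component cannot both tend to $\beta_k$.

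**Large $\alpha$.** In $T_k$, gates satisfy $0<y\le\pi(k+1)$ and
$$f_-(\alpha)\le\varphi\le x+y^2/2.$$
So $x\to\infty$ uniformly as $\alpha\to\infty$. The derivative of $u\coth u$ tends to $1$ as $x\to\infty$ in this strip. Hence $u\coth u=\beta$ has at most one solution far to the right in the strip, and that solution is simple.

Thus $\alpha$ is bounded on $\Gamma_k$, and $\Gamma_k\cap\{\alpha\ge1+\eta\}$ is compact for every $\eta>0$. Consequently each end of a component of $\Gamma_k^\circ$ either tends to $\beta_k$ or has $\alpha\to1$. Every component has at least one end of the second kind.

**$\alpha$ near $1$.** As $\alpha\downarrow1$ we have $\mu\to0$. So for $\alpha$ near $1$, case (i) of Proposition 5.3 holds on the whole segment $\pi k/\mu<R<\pi(k+1)/\mu$.

On this segment $u_k$ has $\operatorname{Im}m>0$ and $w_{k+1}$ has $\operatorname{Im}m<0$. By (3.2), $\varphi(w_{k+1})-\varphi(u_k)$ is strictly increasing in $R$. By Lemma 5.1(c), the gate is $u_k$ at the lower endpoint and $w_{k+1}$ at the upper endpoint. So the segment meets $\Gamma_k$ exactly once.

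It follows that $\Gamma_k^\circ$ is nonempty and has at most one end with $\alpha\to1$. It therefore has exactly one component, whose other end tends to $\beta_k$. Finally, $R>\pi k/\mu\to\infty$ as $\alpha\to1$. ∎

## 7. The curve $\Gamma_0$

By Proposition 5.3 and Lemma 3.1(e), there is a single simple gate $g(\beta)$ throughout $T_0$. It is holomorphic in $\beta$ by Lemma 4.2(c).

For $R\nu\ge\pi/2$ it is $w_1$. For $R\nu<\pi/2$ it is the unique saddle with $x>0$ and $0<y<\pi/2$. By this uniqueness, it is the continuation of $\beta\mu(\beta)$ from the real axis. Since $u\coth u=1+u^2/3+\cdots$, it also satisfies $g\sim\sqrt{3(\beta-1)}$ as $\beta\to1$.

Fix $\alpha$. By (3.2) and Lemma 5.1(c), $L_0$ decreases strictly from $f_+$ to $f_-$ on $0<R\le\pi/2\nu$. It then increases strictly back to $f_+$ on $\pi/2\nu\le R\le\pi/\mu$. Hence
$$\Gamma_0^\circ:=\{\beta\in T_0:\ L_0=0\}$$
consists of a lower graph and an upper graph over $1<\alpha\le\alpha_c$. They meet only at $\alpha=\alpha_c$, $R\nu=\pi/2$, where $m=\nu$. Since $m\neq0$, (3.2) shows that $\Gamma_0^\circ$ is a real-analytic arc. Put $\Gamma_0=\Gamma_0^\circ\cup\{1\}$.

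The first inequality in the next lemma will show that this arc is a graph over $R$. The second rules out cancellation on the arc.

**Lemma 7.1.** On $\Gamma_0^\circ$, the number $z=m^2$ satisfies
$$\operatorname{Re}z>0,\qquad |1-\beta(1-z)|<4|1-\beta|.$$

*Proof.* With $q=\beta z/(\beta-1)$, the second claim reads $|q-1|<4$. The equation $L_0=0$ reads
$$\log|1-z|+\operatorname{Re}(\beta z)=0. \tag{7.1}$$
Note that $0<t\le\coth t$ implies $t<5/4$, because $e^{5/2}>9$. In particular $\nu<5/4$.

**Upper graph.** Here $\operatorname{Im}z\le0$. If $\operatorname{Re}z=0$, both terms of (7.1) would be positive. Since $z=\nu^2$ at the junction, $\operatorname{Re}z>0$ throughout.

Also $R\ge\pi/2\nu>5/4$, so $x=\alpha\operatorname{Re}m+R|\operatorname{Im}m|\ge|m|$. Hence $|m|\le\coth x\le\coth|m|$, and $|m|<5/4$. Therefore
$$|q|\le|m|^2(1+1/R)<\tfrac{25}{16}\cdot\tfrac95<3.$$

**Lower graph, without the junction.** Here $\operatorname{Im}z>0$ and
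$$\beta=\frac{\operatorname{artanh}m}{m}=\int_0^1\frac{ds}{2\sqrt s\,(1-zs)}.$$
If $|1-z|=1$, then $2\operatorname{Re}z=|z|^2$, and
$$\operatorname{Re}(\beta z)=|z|^2\int_0^1\frac{1/2-s}{1-|z|^2s(1-s)}\,\frac{ds}{2\sqrt s}.$$
Pairing $s$ with $1-s$ shows that this is positive, contradicting (7.1). At the junction $|1-z|<1$. So $|1-z|<1$ on the whole lower graph, which means $\operatorname{Re}z>|z|^2/2>0$.

Now write $q=z+1/J$, where
$$J=\frac{\beta-1}z=\frac12\int_0^1\frac{\sqrt s\,ds}{1-zs}.$$

*Case $\operatorname{Re}z\le1$.* The pole $1/z$ is not interior to the disc $|s-\frac12|\le\frac12$. So $s\mapsto1/(1-zs)$ maps this disc onto a disc or a half-plane. As $3J$ is an average of values of this map, $3J=1/(1-zs_0)$ for some $s_0$ in the disc. Thus $q-1=2-z/2-3z(s_0-\frac12)$, and
$$|q-1|\le|2-z/2|+\tfrac32|z|<\sqrt{4-\tfrac34|z|^2}+\sqrt3\cdot\tfrac{\sqrt3}2|z|\le4 .$$
The last step is Cauchy–Schwarz.

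*Case $\operatorname{Re}z>1$.* Let $P(s)=\operatorname{Im}z/|1-zs|^2$. Then $\int_0^1P=-\arg(1-z)>\pi/2$. Since $\operatorname{Re}(1/z)>1/2$, we have $P(s)\ge P(1-s)$ for $s\ge1/2$. So the probability density on $[0,1]$ proportional to $P$ has mean at least $1/2$. Jensen's inequality gives
$$\operatorname{Im}J=\frac12\int_0^1s^{3/2}P(s)\,ds>\frac{\pi}{8\sqrt2}>\frac4{15}.$$
Equivalently, $|1/J+\frac{15}8i|<\frac{15}8$. Since $|z-1|<1$ and $\operatorname{Im}z>0$, we also have $|z-1-\frac{15}8i|<\frac{17}8$. Adding these gives $|q-1|<4$. ∎

**Proposition 7.2.** $\Gamma_0^\circ=\{1+\epsilon_0(R)+iR:\ R>0\}$, where $\epsilon_0$ is positive and real-analytic, tends to $0$ at $0$ and at $\infty$, and has maximum $\alpha_c-1$. In the quadrant $\alpha>1$, $R>0$, the sign of $L_0$ is that of $\alpha-1-\epsilon_0(R)$.

*Proof.* On the arc, $\partial_\alpha L_0=\frac12\operatorname{Re}z>0$. So $R$ is an analytic coordinate along the arc and is strictly monotone. At both ends $\alpha\to1$.

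At neither end can $R$ tend to some $R_0\in(0,\infty)$. Indeed, near $1+iR_0$ Lemma 2.1 gives $Z_N-(1-\beta)^{-1/2}\to0$. On the arc, (4.3) shows that the modulus of this difference has a positive limit.

On the lower graph $R<\pi/2$, and on the upper graph $R>5/4$. So the two limits are $0$ and $\infty$.

By Proposition 5.3 and Lemma 5.1(c), $L_0$ has no other zeros in the quadrant. It takes both signs and is positive for $\alpha>\alpha_c$, which gives the last claim. ∎

## 8. Proofs of the main results

### Proof of Theorem 1

The curves are disjoint because the $T_k$ are. They form a locally finite family because $R\ge\pi k$ on $\Gamma_k$.

Extend $\epsilon_0$ evenly, with $\epsilon_0(0)=0$, and put $\Omega_0=\{\alpha<1+\epsilon_0(R)\}$. Let $\Omega_+$ be $\{\alpha>1+\epsilon_0(R)\}$ with the curves $\Gamma_k$, $k\ge1$, and their conjugates removed. This set is connected, since a path can be diverted around the endpoint of each of the finitely many slits it meets.

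**Parts (a)–(c).** These follow from §2, formula (4.3), and Propositions 5.3, 6.1 and 7.2. In the upper half of $\Omega_+$, the function $u(\beta)$ is the unique gate. It is holomorphic by Lemma 4.2(c), and it agrees with the continuation from the real axis by §7. The local square roots in (b) fit together, because the prefactor is the limit of $Z_Ne^{-NS}$.

**Formula (1.1).** Let $\alpha$ be bounded and $R\to\infty$. Put $\delta=\beta-1$ and $\kappa=\pi n$, with $n\ge1$ fixed. Equation (3.1) has a root $v=i\kappa/\delta+O(R^{-3})$ with $\operatorname{Re}v>0$. By uniqueness, $u_n=v+i\kappa$.

From $\delta m=i\kappa+m^3/3+O(m^5)$ we obtain
$$\Phi_\beta(u_n)=i\kappa-\frac{\delta m^2}2+\frac{m^4}4+O(m^6)=i\kappa+\frac{\kappa^2}{2\delta}-\frac{\kappa^4}{12\delta^4}+O(R^{-6}). \tag{8.1}$$
Taking real parts,
$$\varphi(u_n)=\frac{\kappa^2(\alpha-1)}{2|\delta|^2}-\frac{\kappa^4}{12R^4}+O(R^{-6}).$$
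Far along $\Gamma_k$ we have $w_{k+1}=u_{k+1}$. So these heights are equal for $n=k$ and $n=k+1$, where the height for $n=0$ is taken to be $0$. Solving for $\alpha-1$ gives (1.1).

**Part (d).** At $\beta_k$ the only gate is $\xi_k$, and $\Phi'''_{\beta_k}(\xi_k)=-2\xi_k/\beta_k^2\ne0$. Substitute $u=\xi_k+cN^{-1/3}s$, where $c^3=-\beta_k^2/\xi_k$.

Choose the cube root so that the two valleys used by a tight route have directions $\arg s=\pm\pi/3$. Take the route straight in these directions near $\xi_k$. With $c_k=c\xi_k$,
$$N\big(\Phi_\beta(u)-\Phi_\beta(\xi_k)\big)=\frac{s^3}3-\zeta s+O\big(N^{-1/3}(|s|^2+|s|^4)\big).$$

On sufficiently short straight pieces, the real part is at most $-|s|^3/6+C|s|$. The rest of the route contributes an exponentially smaller amount. So does the segment $[-p_0,p_0]$, because $L_0>0$.

By dominated convergence, the integral in $s$ tends to $\pm2\pi i\operatorname{Ai}(\zeta)$, uniformly for bounded $\zeta$. This proves (d), with $C_k=\pm2ic\sqrt{2\pi/\beta_k}$. ∎

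### Proof of Theorem 2

Theorem 1 and §7 give everything except the limit on the curve itself. At $\beta=1$ that limit is classical [EN].

On $\Gamma_0^\circ$, the two main terms of (4.3) have moduli $|1-\beta|^{-1/2}$ and $2|1-\beta(1-z)|^{-1/2}$. These are different by Lemma 7.1. So $|Z_N|$ stays between two positive constants for large $N$, and $N^{-1}\log|Z_N|\to0$. ∎

### Proof of Corollary 3

In the quadrant $\alpha>1$, $R>0$, we have $F=\max(0,L_0)$, which is continuous. Continuity at $\beta=1$ follows from $0\le F\le f_+(\alpha)$, a consequence of $|Z_N(\beta)|\le Z_N(\alpha)$.

We use the following compactness theorem [H, Theorem 4.1.9]. A sequence of subharmonic functions on a domain, locally uniformly bounded above, either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$.

The functions $N^{-1}\log|Z_N|$ are subharmonic and at most $|\beta|/2$. They converge to $F$ off the null set $\Gamma$. Hence they converge to $F$ in $L^1_{\rm loc}$. Taking Laplacians, the normalized zero measures converge vaguely to $\Delta F/2\pi$.

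The function $F$ is harmonic off $\Gamma$. Near a point of $\Gamma_k\setminus\{\beta_k\}$, it is a harmonic function plus $\max(0,\operatorname{Re}D)$. Here $D$ is as in §6 for $k\ge1$, and $D=\Phi_\beta(g)$ for $k=0$. So on the curve
$$\Delta F=|D'|\,|d\beta|=|d\operatorname{Im}D|,\qquad |D'|=\tfrac12|m_1^2-m_2^2|.$$
There are no atoms at the endpoints, since $F$ is locally bounded.

Along $\Gamma_k$, the function $\operatorname{Im}D$ is monotone and tends to $0$ at $\beta_k$. By (8.1), $|\operatorname{Im}D|\to\pi$ at infinity. The mass of $\Gamma_k$ is therefore $\pi/2\pi=1/2$.

Finally, Theorem 1(a),(b) excludes zeros from compact subsets of $\mathbb C\setminus\Gamma$ for large $N$. Near a point of $\Gamma_k\setminus\{\beta_k\}$, Theorem 1(c) forces $\operatorname{Re}D=O(1/N)$ at every zero. Since $D'\ne0$, such a zero lies within $O(1/N)$ of $\Gamma_k$. ∎
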